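\documentclass[10pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,tikz-cd,hyperref}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincorollary}[maintheorem]{Corollary}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{construction}[proposition]{Construction}
\newtheorem{observation}[proposition]{Observation}
\newtheorem{example}[proposition]{Example}
\newtheorem{question}[proposition]{Question}

\newcommand{\ZZ}{\mathbb Z}\newcommand{\QQ}{\mathbb Q}\newcommand{\RR}{\mathbb R}
\newcommand{\FF}{\mathbb F}\newcommand{\EE}{\mathbb E}\newcommand{\NN}{\mathbb N}
\newcommand{\cS}{\mathcal S}\newcommand{\cO}{\mathcal O}\newcommand{\cD}{\mathcal D}
\newcommand{\cC}{\mathcal C}\newcommand{\cU}{\mathcal U}\newcommand{\cA}{\mathcal A}
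\newcommand{\SG}{\cS_{G,*}}\newcommand{\conn}{\mathrm{conn}}\newcommand{\op}{\mathrm{op}}
\newcommand{\sing}{\mathrm{sing}}\newcommand{\ol}{\overline}
\DeclareMathOperator{\Map}{Map}\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Span}{Span}\DeclareMathOperator{\CMon}{CMon}
\DeclareMathOperator{\Sp}{Sp}\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\St}{St}\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator*{\colim}{colim}

\begin{document}
\title{Weak indexing systems and equivariant loop spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every finite group $G$, we determine which unital weak indexing systems $I$ have an
\emph{infinite loop space theory}, that is, a homotopy representation $A$ such that connected
$I$-commutative monoids are the same as connected infinite $A$-fold loop spaces.
They are the systems cut out by a monotone function on subgroups satisfying Borel's linear relations.
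For indexing systems of this form, the incomplete stable category is obtained from $G$-spaces by
inverting $A$. Some of them come from no representation, already for $G=\Sigma_3$.

The same condition is necessary for $I$ to be the arity support of a $G$-operad which recognizes
$A$-fold loop spaces for a compact $G$-space $A$. We answer a question of Stewart in the negative,
and for abelian groups and $p$-groups we determine exactly when such an operad exists.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Throughout, $G$ is a finite group.
The recognition principle identifies connected monoids over the little $V$-disks $G$-operad $\EE_V$
with connected $V$-fold loop spaces \cite{RS,GM,Juran}.
In the limit, it identifies monoids carrying suitable transfers with infinite loop $G$-spaces \cite{CW}.
This is why the equivariant stable category has two descriptions, one by adjoining transfers and one by
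inverting spheres.

Blumberg-Hill found that the possible systems of transfers, called \emph{indexing systems}, are not all
supplied by representations \cite{BH15,Rubin}.
They went on to attach a stable category to every indexing system by stabilizing the corresponding
monoids, leaving aside the problem of delooping \cite{BH19}.
Stewart introduced \emph{weak} indexing systems, which also accommodate representations without fixed
vectors \cite{Windex}.
She later singled out the following as the missing step toward an infinite loop space theory for
arbitrary indexing systems \cite[Introduction]{EHA}.

\begin{question}[Stewart]\label{question}
Is every indexing system the arity support of a reduced $G$-operad whose connected monoids are the
connected $A$-fold loop spaces, for some pointed $G$-space $A$?
\end{question}

This paper does two things.
\begin{enumerate}[label=(\arabic*)]
\item For every $G$, we determine which unital weak indexing systems have an infinite loop space theory.
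The answer is in general strictly larger than the class supplied by representations.
\item We answer Question~\ref{question} in the negative. For compact $A$, we decide it for each
indexing system when $G$ is abelian or a $p$-group.
\end{enumerate}

\subsection{Commutative monoids and infinite loop spaces}
We first recall the algebraic side from \cite{Windex}.
A \emph{unital weak indexing system} $I$ assigns to each $H\le G$ an isomorphism-closed class $I_H$ of
finite $H$-sets, called \emph{admissible}.
These classes contain $\emptyset$ and $*$, are stable under conjugation and restriction, and are closed
under self-indexed coproducts: if $T\to S$ is an $H$-map with $S\in I_H$, and each fiber $T_s$ is admissible
for the stabilizer of $s$, then $T\in I_H$.
It follows that admissible sets are closed under summands and products.
We call $I$ an \emph{indexing system} if $2\cdot *\in I_G$.

Let $\Span_I(\FF_G)$ be the $(2,1)$-category of finite $G$-sets and spans $X\leftarrow R\to Y$ whose forward
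map has admissible fibers. The \emph{$I$-commutative monoids} and, when $I$ is an indexing system, the
\emph{$I$-spectra} are the product-preserving functors
\[
\CMon_I:=\Fun^\times(\Span_I(\FF_G),\cS),\qquad \Sp_I:=\Fun^\times(\Span_I(\FF_G),\Sp).
\]
See \cite{Marc,Tensor} for the comparison with algebras over $\mathcal N_\infty$-operads.
We write $\Sym_I$ for the free $I$-commutative monoid monad on the $\infty$-category $\SG$ of pointed $G$-spaces.

On the topological side, a pointed $G$-space $A$ determines functors $\Sigma^A=A\wedge -$ and
$\Omega^A=\Map_*(A,-)$. Writing $A^n$ for the $n$-fold smash power, we set
\[
Q_AX:=\colim_n\Omega^{A^n}\Sigma^{A^n}X,\qquad
\Sp^A:=\lim\bigl(\cdots\xrightarrow{\Omega^A}\SG\xrightarrow{\Omega^A}\SG\bigr).
\]
Thus an \emph{$A$-spectrum} is a sequence $(Y_n)$ with equivalences $Y_n\simeq\Omega^AY_{n+1}$.
We use the pointed form of the $G$-spheres of tom Dieck-Petrie \cite{tDP}.

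\begin{definition}
A \emph{homotopy representation} is a finite pointed $G$-CW complex $A$ such that each $A^H$ is homotopy
equivalent to the sphere of dimension $d_A(H):=\dim A^H$.
An $A$-spectrum $(Y_n)$ is then \emph{connected} if each $Y_n^H$ is $nd_A(H)$-connected.
An \emph{infinite loop space theory for $I$} is a homotopy representation $A$ together with an equivalence
\[
\CMon_I^{\conn}\simeq\Sp^{A,\conn}
\]
between the full subcategories of connected objects which identifies the underlying $G$-space of a monoid with $Y_0$.
\end{definition}

\subsection{Dimension functions}
Our criterion is phrased in terms of the following numerical data.

\begin{definition}
Let $d$ be a conjugation-invariant function from the subgroups of $G$ to $\NN$.
Call $K\le G$ \emph{closed} if $d(H)<d(K)$ for all $H>K$.
We say that $d$ is a \emph{dimension function} if
\begin{enumerate}[label=(DF-\alph*)]
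\item $d(K)\ge d(H)$ whenever $K\le H$;
\item intersections of closed subgroups are closed; and
\item (Borel relations) whenever $K\trianglelefteq H$ and $H/K\cong C_p\times C_p$ for a prime $p$,
\[
d(K)+p\,d(H)=\sum_{K<L<H}d(L).
\]
\end{enumerate}
Let $I^d_H$ consist of the finite $H$-sets $S$ such that every stabilizer in $S$ is the intersection of $H$
with a closed subgroup, and such that $|S^H|\le1$ if $d(H)=0$.
\end{definition}

\begin{example}
For a real representation $V$, the function $d(H)=\dim V^H$ is a dimension function whose closed subgroups
are the isotropy groups of $V$.
Here $I^d_H$ consists of the $H$-sets embedding in $V$, so $I^d$ is the arity support of $\EE_V$.
We denote it by $I^V$ and call such systems \emph{linear}.
\end{example}

We prove the following in Sections~\ref{sec:deloop} and~\ref{sec:readoff}.

\begin{maintheorem}\label{thmA}
For a unital weak indexing system $I$, the following are equivalent.
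\begin{enumerate}[label=(\alph*)]
\item $I$ has an infinite loop space theory.
\item There is a compact pointed $G$-space $A$ such that $\Omega^A\Sigma^A$ does not lower connectivity and
$\Sym_IX\simeq Q_AX$ naturally in connected $X$.
\item $I=I^d$ for a dimension function $d$.
\end{enumerate}
\end{maintheorem}

Condition (c) is effective.
The closed subgroups must be those $K$ with $G/K\in I_G$, and once they are prescribed, the existence of $d$
amounts to the solvability over $\QQ$ of finitely many linear equations and inequalities.

For indexing systems, the equivalence extends to the whole stable category.
There we also obtain a converse with no finiteness or connectivity assumption.

\begin{maintheorem}\label{thmB}
Let $I$ be an indexing system.
\begin{enumerate}[label=(\arabic*)]
\item If $I=I^d$, there is a homotopy representation $A$ with $\Sp_I\simeq\Sp^A\simeq\SG[A^{-1}]$.
\item Suppose that $\Sigma_I^\infty\colon\SG\to\Sp_I$ is the symmetric monoidal inversion of some set of pointed
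$G$-spaces. Then $I$ is generated by its admissible $G$-sets. If $G$ is nilpotent, then $I=I^d$ for a
dimension function $d$.
\end{enumerate}
\end{maintheorem}

\subsection{Finitely iterated loop spaces}
We make Question~\ref{question} precise as follows.
A reduced $G$-operad $\cO$ \emph{recognizes $A$-fold loop spaces} if $\Omega^A$ lifts to an equivalence from some
full subcategory of $\SG$, containing $\Sigma^AX$ for all connected $X$, to the connected $\cO$-monoids.
For instance, $\EE_V$ recognizes $S^V$-fold loop spaces \cite[Thm.~A]{Juran}.

\begin{maintheorem}\label{thmC}
Let $I$ be a unital weak indexing system. Consider pairs $(\cO,A)$ in which $\cO$ is a reduced $G$-operad with
arity support $I$ recognizing $A$-fold loop spaces.
\begin{enumerate}[label=(\arabic*)]
\item If there is such a pair with $A$ compact, then $I=I^d$ for a dimension function $d$.
\item If $G$ is abelian or a $p$-group, there is such a pair with $A$ compact if and only if $I$ is linear.
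\item For the $C_{p^2}$-indexing system generated by the $C_p$-set $C_p/e$, there is no such pair at all.
\end{enumerate}
\end{maintheorem}

We do not know whether the converse of (1) holds for all groups; see Question~\ref{q:finite}.

\subsection{Why homotopy representations?}
Homotopy representations give loop space theories which linear representations do not.
The simplest instance of Theorem~\ref{thmA} is already governed by the condition in Swan's theorem on free
actions on homotopy spheres \cite{SwanPer}.

\begin{maincorollary}\label{corD}\leavevmode
\begin{enumerate}[label=(\arabic*)]
\item The indexing system of sets whose orbits are free or trivial has an infinite loop space theory if and only
if $G$ has periodic cohomology. It is linear if and only if $G$ acts freely on the unit sphere of a nonzero
representation.
\item If the Sylow subgroups of $G$ are cyclic, an indexing system has an infinite loop space theory if and only if
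it is generated by its admissible $G$-sets. For $G=\Sigma_3$ there are six of these, of which four are linear.
\end{enumerate}
\end{maincorollary}

The equivariant recognition principles that we know of, including \cite{CW,GM,Juran}, deloop by linear spheres;
see also \cite{Bantelmann} for Segal-style models of incomplete infinite loop spaces.
For linear $I$, the identification of $I$-spectra with spectra on a universe is in \cite{BH19}, and the linear
indexing systems of abelian groups were characterized by Rubin \cite{Rubin}.

Several of our tools are borrowed.
We build $A$ by the cell-attachment method of Swan and tom Dieck-Petrie \cite{SwanPer,tDP}, organized through stable
module categories as in \cite{Krause}; related realization theorems with constrained isotropy are proved in
\cite{HY,RY}.
Obtaining the tom Dieck splitting from free monoids follows \cite{BH19}, and deducing recognition from
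approximation is May's strategy \cite{May}.
The linear approximation theorem is proved with configuration spaces, which a homotopy representation lacks.
In their place we use duality in $\Sp_I$ and a connectivity estimate.

\subsection{Notation and conventions}
We work with $\infty$-categories.
A $G$-space is \emph{$j$-connected} if all of its fixed point spaces are, and \emph{connected} if it is $0$-connected.
A functor \emph{does not lower connectivity} if it preserves $j$-connected $G$-spaces for every $j\ge0$.
A map of spaces is $j$-connected if its homotopy fibers are $(j-1)$-connected.
Chains, (co)homology and homotopy orbits of pointed spaces are reduced.
We write $K<H$ for a proper inclusion, $W_HK=N_H(K)/K$, and $X^{>K}=\bigcup_{H>K}X^H$, with $X^{>G}=*$.

\section{Dimension functions and homotopy representations}
In Section~\ref{sec:Id} we check that $I^d$ is a weak indexing system and find generators for it.
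Sections~\ref{sec:stable} and~\ref{sec:cells} then construct the sphere by which we will deloop.

\subsection{Dimension functions vs weak indexing systems}\label{sec:Id}
Fix a dimension function $d$. Write $\ol K$ for the smallest closed subgroup containing $K$; it exists since $G$ is closed.

\begin{observation}\label{obs:closure}
A subgroup which is maximal among those $H\ge K$ with $d(H)=d(K)$ is closed, so it contains $\ol K$.
Hence $d(\ol K)=d(K)$.
The orbit $H/K$ lies in $I^d_H$ if and only if $K=\ol K\cap H$.
If it does and $K<H$, then $\ol K<\ol H$, and so $d(K)>d(H)$.
Finally, $d(H)=0$ if and only if $d(G)=0$ and $\ol H=G$.
Thus $I^d$ depends only on the set of closed subgroups and on whether $d(G)=0$.
\end{observation}

\begin{lemma}\label{lem:generators}
$I^d$ is a unital weak indexing system. It is generated by the $G$-sets $*\sqcup G/K$ with $K$ closed and $d(K)>0$.
\end{lemma}
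\begin{proof}
The condition on stabilizers is preserved by restriction, and by (DF-b) it is preserved by self-indexed coproducts.
The condition on fixed points is clearly preserved by self-indexed coproducts.
For restriction, suppose $S\in I^d_H$ and $L\le H$ has $d(L)=0$.
Then $\ol L=G$, so a stabilizer containing $L$ equals $H$. Thus $S^L=S^H$, which has at most one point.

Given $S\in I^d_H$, remove one fixed point if there is one.
Each remaining orbit $H/K_i$ has $d(K_i)>0$ and is a summand of the restriction of $G/\ol{K_i}$.
So $S$ is a summand of the restriction of $*\sqcup\coprod_iG/\ol{K_i}$.
This $G$-set is obtained from the stated generators by repeatedly substituting at the point $*$.
\end{proof}

The rest of this section proves the following.

\begin{proposition}\label{prop:realize}
There are $N\ge1$ and a homotopy representation $A$ with $d_A=Nd$ whose isotropy groups are closed.
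If $d(G)>0$, we may take $A$ to be a suspension.
\end{proposition}

\subsection{Spheres in the stable module category}\label{sec:stable}
For a finite group $W$, let $\St(W)$ be the quotient of the bounded derived category $D^b(\ZZ W)$ of finitely generated
modules by the perfect complexes. We use the following standard facts \cite[Ch.~VI]{Brown}, \cite{Buchweitz}.
The derived tensor product over $\ZZ$ descends to $\St(W)$, and morphisms $C\to C'$ in $\St(W)$ are the Tate cohomology
classes in $\widehat H^0(W;\mathrm{RHom}_{\ZZ}(C,C'))$.
A complex is perfect if it is perfect over each Sylow subgroup, or if its homology is finite of order prime to $|W|$.
A perfect lattice is projective.
We write $C_*(Y)$ for cellular chains.

\begin{lemma}\label{lem:stablesphere}
Let $\delta$ be a conjugation-invariant $\NN$-valued function on the subgroups of $W$ satisfying the Borel relations.
Let $Y$ be a finite pointed $W$-CW complex with $Y^Q\simeq S^{\delta(Q)}$ for all $Q\ne e$.
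Then $C_*(Y^{\wedge N})\cong\ZZ[N\delta(e)]$ in $\St(W)$ for some $N\ge1$.
\end{lemma}
\begin{proof}
Let $P\ne e$ be a Sylow $p$-subgroup.
We first find $N_1\ge1$ and complex $P$-representations $V,V'$ with
\[
\dim_\RR V^Q-\dim_\RR (V')^Q=N_1\delta(Q)\qquad\text{for all }Q\le P.
\]
As $Q,Q'$ range over conjugacy classes of cyclic subgroups, the numbers $\dim\RR[P/Q']^Q$ form the Gram matrix of a set
of linearly independent characters. This matrix is invertible over $\QQ$, so the equation can be solved for all cyclic $Q$.
Every noncyclic $p$-group has a quotient $C_p\times C_p$, and both sides satisfy the Borel relations, so the equation follows
for all $Q$ by induction on $|Q|$.
We may assume that $V^P\ne0$ and that $N_1$ is the same for all primes.

Set $Y_1=Y^{\wedge N_1}\wedge S^{V'}$, so that $Y_1^Q\simeq S^{V^Q}$ for $e\ne Q\le P$.
Write $(-)^{\sing}$ for the subcomplex of points with nontrivial isotropy in $P$.
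A homotopy equivalence $S^{V^P}\to Y_1^P$ extends to a cellular $P$-map $f\colon(S^V)^{\sing}\to Y_1^{\sing}$, since a cell
$P/Q\times D^j$ has $j\le\dim V^Q$ and hence $\pi_{j-1}Y_1^Q=0$.

We claim that each $f^Q$ has degree prime to $p$, by downward induction on $Q\ne e$.
For $Q<P$, choose $Q'\le P$ containing $Q$ as a normal subgroup of index $p$.
The cofiber of $f^Q$ is a finite $Q'/Q$-complex with $\FF_p$-acyclic fixed points, so its Tate cohomology with
$\FF_p$-coefficients vanishes.
Thus $f^Q$ induces an isomorphism on Tate cohomology. That map is multiplication by $\deg f^Q$ on
$\widehat H^*(C_p;\FF_p)$, which proves the claim.

By Mayer-Vietoris, $f$ is an $\FF_p$-homology equivalence, so the homology of its cofiber is finite of order prime to $p$.
Free cells are invisible in $\St(P)$, so we obtain $\ZZ[\dim V]\cong C_*(S^V)\cong C_*(Y_1)$ there.
In other words, for $M=C_*(Y^{\wedge N_1})[-N_1\delta(e)]$ we have an isomorphism $u_P\colon\ZZ\to M$ in $\St(P)$.

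For any subgroup $P'$, two isomorphisms $\ZZ\to M$ in $\St(P')$ differ by a unit of $\widehat H^0(P';\ZZ)=\ZZ/|P'|$.
So if $N_2=|(\ZZ/|W|)^\times|$, their $N_2$th tensor powers agree.
Applying this to the groups $P\cap wPw^{-1}$ shows that $u_P^{\otimes N_2}\in\widehat H^0(P;M^{\otimes N_2})$ is a stable element.
By the Cartan-Eilenberg stable elements theorem, there is $u\in\widehat H^0(W;M^{\otimes N_2})$ restricting to
$u_P^{\otimes N_2}$ on one Sylow subgroup for each prime.
Then $u$ is an isomorphism, and we take $N=N_1N_2$.
\end{proof}

The next lemma removes the finiteness obstruction. By \cite{SwanInd}, the reduced projective class group
$\widetilde K_0(\ZZ W)$ is finite, and a finitely generated projective embeds in a free module with finite index prime to any
given positive integer.

\begin{lemma}\label{lem:finiteness}
Let $f\colon C\to\ZZ[n]$ be a map in $D^b(\ZZ W)$ with $n$ even and perfect fiber, and let $r=|\widetilde K_0(\ZZ W)|$.
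Then the fiber of $f^{\otimes r}$ is perfect and has trivial class in $\widetilde K_0(\ZZ W)$.
\end{lemma}
\begin{proof}
Given projectives $P,P'$, embed them in free modules $F,F'$ with coprime indices.
Then $F/P\otimes^{\mathbb L}F'/P'=0$, and the tensor product of a lattice with a free module is free.
Hence $P\otimes P'$ has trivial class, and so does any tensor product of two perfect complexes.

Let $E$ be the fiber of $f$. For perfect $E'$, the triangle $E'\otimes E\to E'\otimes C\to E'[n]$ shows that $E'\otimes C$ has the
same class as $E'$.
Now $f^{\otimes r}$ is a composite of $r$ maps whose fibers are even shifts of the complexes $E\otimes C^{\otimes i}$.
So its fiber has class $r[E]=0$.
\end{proof}

\subsection{Attaching cells}\label{sec:cells}
\begin{proof}[Proof of Proposition~\ref{prop:realize}]
Replacing $d$ by $4(d-d(G))$ and smashing with a trivial sphere at the end, we may assume that $d(G)=0$ and that all values
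of $d$ are divisible by $4$. Let $\cC$ be the set of closed subgroups.
For larger and larger conjugation-invariant, upward closed subsets $\cU\subset\cC$, we construct an integer $m\ge1$ and a finite
pointed $G$-CW complex $X$ such that
\begin{equation}\label{eq:induction}
X\text{ has isotropy in }\cU,\quad\text{and}\quad X^H\simeq S^{md(H)}\text{ has dimension }md(H)\text{ for }H\in\cU.
\end{equation}
We start with $\cU=\{G\}$ and $X=S^0$. Since $X^H=X^{\ol H}$ for every $H$, the case $\cU=\cC$ is the proposition.

Given $(X,m)$, let $K$ be maximal in $\cC-\cU$ and put $W=W_GK$.
The isotropy groups of $X^{\wedge N}$ are closed. Let $X_N\subset X^{\wedge N}$ be the subcomplex of points with isotropy in $\cU$.
Then $(X_N,Nm)$ again satisfies \eqref{eq:induction}, and $(X^K)^{\wedge N}$ is obtained from $X_N^K$ by attaching finitely many
free $W$-cells.

If $K<H\le N_G(K)$ then $\ol H\in\cU$, so $(X^K)^{H/K}\simeq S^{md(H)}$.
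By Lemma~\ref{lem:stablesphere}, after replacing $X$ by some $X_N$ we have $C_*(X^K)\cong\ZZ[n]$ in $\St(W)$, where $n=md(K)$.
Since $K$ is closed and $X^K=X^{>K}$, we have $\dim X^K\le n-4$.
Borel and Tate cohomology agree above the dimension of a complex, so the isomorphism is represented by a map
$f\colon C_*(X^K)\to\ZZ[n]$ in $D^b(\ZZ W)$ with perfect fiber.
By Lemma~\ref{lem:finiteness}, after replacing $X$ by $X_r$ and $f$ by the restriction of $f^{\otimes r}$, the fiber has trivial class.

Attach finitely many free $W$-cells of dimension at most $n-1$ to $X^K$ to obtain an $(n-2)$-connected complex $Y$.
Then $C_*(Y)\simeq M[n-1]$ for the lattice $M=H_{n-1}Y=\pi_{n-1}Y$.
The map $f$ extends over $Y$, since the obstruction lies in $H^{n+1}_W(Y,X^K)=0$, and the class of its fiber is unchanged.
The extension $M[n-1]\to\ZZ[n]$ classifies a short exact sequence
\[
0\to\ZZ\to P\to M\to0,
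\]
and its fiber is $P[n-1]$. So $P$ is a perfect lattice with trivial class; that is, it is stably free.
After wedging copies of $W_+\wedge S^{n-1}$ onto $Y$, we may assume that $P$ is free.
Attach one free $n$-cell for each basis element of $P$, along its image in $M$.
The result is simply connected and $n$-dimensional, with homology $\ZZ$ concentrated in degree $n$, so it is homotopy equivalent to $S^n$.

Finally, for each cell $W\times D^j$ attached to $X^K$, attach a cell $G/K\times D^j$ to $X$ along the same map.
This does not change $X^H$ for $H\in\cU$, and it establishes \eqref{eq:induction} for the union of $\cU$ with the conjugacy class of $K$.
\end{proof}

\section{The recognition principle}
In this section we prove the implications (c)$\Rightarrow$(a)$\Rightarrow$(b) of Theorem~\ref{thmA}, as well as Theorem~\ref{thmB}(1).
We compute free monoids in Section~\ref{sec:free}, invert $A$ in Section~\ref{sec:invert}, prove the approximation theorem in
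Section~\ref{sec:approx}, and deloop in Section~\ref{sec:deloop}.

Fix $I=I^d$ and let $A$ be as in Proposition~\ref{prop:realize}. Rescaling $d$, we assume $d_A=d$.
Let $J=I^{d+1}$. This is an indexing system containing $I$, with the same admissible orbits, and $J=I$ if $d(G)>0$.

\subsection{Free monoids}\label{sec:free}
The cartesian product of $G$-sets makes $\Span_I(\FF_G)$ symmetric monoidal.
Day convolution then makes $\CMon_I$ presentably symmetric monoidal, functorially in $I$ \cite[\S4.8.1]{HA}.
For the smallest unital system, whose admissible sets are $\emptyset$ and $*$, the opposite of the span category is the category of
finite pointed $G$-sets, and we recover $\SG$ with the smash product.
So there are symmetric monoidal left adjoints
\[
\SG\xrightarrow{\ F\ }\CMon_I\longrightarrow\CMon_J\longrightarrow\Sp_J,
\]
with composite $\Sigma^\infty_J$.
The right adjoint $U$ of $F$ is conservative and preserves sifted colimits, and $\Sym_I=UF$.
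The unit of the last adjunction is pointwise group completion.
We write $A\otimes M$ for $FA\otimes M$; the right adjoint of $A\otimes-$ is $\Omega^A$ on underlying $G$-spaces.

Let $\Sym$ denote the free $\EE_\infty$-space functor on pointed spaces. Recall that $\Sym Z\simeq\Omega^\infty\Sigma^\infty Z$ for connected $Z$.

\begin{lemma}\label{lem:splitting}
Naturally in $X\in\SG$, and compatibly with $\Sym_I\to\Sym_J$, we have
\[
(\Sym_IX)^H\simeq\Lambda_H(X^H)\times\prod_{(K)}\Sym\bigl((X^K)_{hW_HK}\bigr),
\qquad
\Lambda_H=\begin{cases}\Sym&d(H)>0,\\ \mathrm{id}&d(H)=0.\end{cases}
\]
Here $(K)$ runs over the $H$-conjugacy classes of $K<H$ with $H/K\in I_H$. The unit maps $X^H$ into the first factor.
\end{lemma}
\begin{proof}
For a finite $G$-set $T$, the space $(\Sym_IT_+)^H$ is the groupoid of spans from $T$ to $G/H$, that is, of admissible $H$-sets over $T$.
A pointed map acts by deleting the points sent to the basepoint.
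An $H$-set is $I^d$-admissible exactly when each of its isotypic parts is, and the groupoid of orbits of type $H/K$ over $T$ is
$(T^K)_{hW_HK}$. This proves the formula on finite pointed $G$-sets. Both sides preserve sifted colimits, so it holds in general.
\end{proof}

In particular, if $X$ is connected then so are $\Sym_IX$ and $\Sym_JX$, and $\Sym_JX\simeq\Omega^\infty\Sigma^\infty_JX$.

\subsection{Invertibility}\label{sec:invert}
The functor $T\mapsto T^H$ on spans induces a symmetric monoidal left adjoint $\Phi^H\colon\Sp_J\to\Sp$ with
$\Phi^H\Sigma_J^\infty X\simeq\Sigma^\infty X^H$.

\begin{lemma}\label{lem:conservative}
If $M\in\Sp_J$ is bounded below and $\Phi^HM=0$ for all $H$, then $M=0$.
\end{lemma}
\begin{proof}
For connective $M$, the natural map $\pi_0M(G/H)\to\pi_0\Phi^HM$ kills transfers from proper subgroups, because $(G/K)^H=\emptyset$ for $K<H$.
We claim that it identifies $\pi_0\Phi^HM$ with the quotient by these transfers.
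Both sides take colimits of connective objects to colimits of abelian groups, so we may assume $M=\Sigma^\infty_JT_+$ for a finite $G$-set $T$.
Then $\pi_0M(G/H)$ is free on the admissible $H$-orbits over $T$, and the transfers are spanned by the nontrivial orbits.
The quotient is $\ZZ[T^H]$, as claimed.

If $M\ne0$, shift it so that it is connective with $\pi_0M\ne0$. For $H$ minimal with $\pi_0M(G/H)\ne0$, the claim gives $\Phi^HM\ne0$.
\end{proof}

\begin{proposition}\label{prop:invertible}
$\Sigma^\infty_JA$ is invertible in $\Sp_J$.
\end{proposition}
\begin{proof}
If $K$ is closed, both $G/K\to*$ and the diagonal of $G/K$ have admissible fibers.
So the span $*\leftarrow G/K\to G/K\times G/K$ and its reverse exhibit $G/K$ as self-dual in $\Span_J(\FF_G)$.
Since $A$ is built from finitely many such orbits, $\Sigma^\infty_JA$ is dualizable, and its dual is built from finitely many shifts of orbits.
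The cofiber of the evaluation map is therefore bounded below.
It is killed by every $\Phi^H$, because $A^H$ is a sphere, so it vanishes by Lemma~\ref{lem:conservative}.
\end{proof}

\subsection{The approximation theorem}\label{sec:approx}
\begin{proposition}\label{prop:approx}
For connected $X$, the natural maps
\[
Q_AX\longrightarrow\colim_n\Omega^{A^n}\Sym_I(A^n\wedge X)\longleftarrow\Sym_IX
\]
are equivalences.
\end{proposition}

This is immediate from the next two lemmas.

\begin{lemma}\label{lem:omega}
For connected $X$, the unit map $\Sym_IX\to\Omega^A\Sym_I(A\wedge X)$ is an equivalence.
\end{lemma}
\begin{proof}
The statement for $J$ in place of $I$ follows by applying $\Omega^\infty$ to the unit of the adjunction given by $A\otimes-$ on $\Sp_J$,
which is an equivalence by Proposition~\ref{prop:invertible}.
So assume $d(G)=0$, and let $a\colon S^0=A^G\to A$ be the inclusion. Consider the diagram
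\[
\begin{tikzcd}
\Sym_IX\ar[r]\ar[d]&\Omega^A\Sym_I(A\wedge X)\ar[r,"a^*"]\ar[d]&\Sym_I(A\wedge X)\ar[d]\\
\Sym_JX\ar[r,"\sim"]&\Omega^A\Sym_J(A\wedge X)\ar[r,"a^*"]&\Sym_J(A\wedge X)
\end{tikzcd}
\]
whose horizontal composites are induced by $a\wedge X$.
By Lemma~\ref{lem:splitting}, $\Sym_I\to\Sym_J$ is an equivalence on $K$-fixed points for all $K$ in the family $\{K\mid d(K)>0\}$.
The cells of $A$ outside $S^0$ have isotropy in this family, so the right square is a pullback.
The outer rectangle is a pullback on $H$-fixed points when $d(H)>0$, since its vertical maps are equivalences.
It is also a pullback when $d(H)=0$, by Lemma~\ref{lem:splitting} and the fact that $(a\wedge X)^H$ is then an equivalence.
Hence the left square is a pullback, and the lemma follows.
\end{proof}

\begin{lemma}
For connected $X$, the map $\Omega^{A^n}(A^n\wedge X)\to\Omega^{A^n}\Sym_I(A^n\wedge X)$ is $n$-connected on all fixed points.
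\end{lemma}
\begin{proof}
Let $Y=A^n\wedge X$, so that $Y^K$ is $nd(K)$-connected. We claim that $Y^H\to(\Sym_IY)^H$ is $(nd(H)+n)$-connected.
Each $K$ in the product of Lemma~\ref{lem:splitting} has $d(K)\ge d(H)+1$ by Observation~\ref{obs:closure}, so those factors are
$(nd(H)+n)$-connected.
The map $Y^H\to\Lambda_H(Y^H)$ is the identity if $d(H)=0$, and it is $2nd(H)$-connected by Freudenthal's theorem if $d(H)\ge1$.
This proves the claim.
For any subgroup $L$, a cell $L/H\times D^j$ of $A^n$ has $j\le nd(H)$, so the lemma follows by induction over cells.
\end{proof}

\subsection{Deloopings}\label{sec:deloop}
Let $\cD_n\subset\SG$ be the full subcategory of those $Y$ such that each $Y^H$ is $nd_A(H)$-connected.
The following holds for any homotopy representation; for linear spheres, compare \cite{CW,Juran}.

\begin{lemma}\label{lem:monadic}
$\Omega^A$ restricts to a conservative functor $\cD_{n+1}\to\cD_n$ preserving geometric realizations.
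Consequently $\Sp^{A,\conn}=\lim_n\cD_n$ is monadic over $\cD_0$, with left adjoint $X\mapsto(Q_A(A^n\wedge X))_n$.
\end{lemma}
\begin{proof}
The space $(\Omega^AY)^H$ is built from a point by finitely many pullbacks of the maps $Y^K\to\Map(S^{j-1},Y^K)$, one for each cell
$H/K\times D^j$ of $A$ other than the basepoint. Here $j\le d_A(K)$ and $d_A(K)\ge d_A(H)$.
For $Y\in\cD_{n+1}$, the fibers $\Omega^jY^K$ of these maps are $nd_A(H)$-connected, so $\Omega^AY\in\cD_n$.
Their sources and targets are connected, so the pullbacks commute with geometric realization \cite[Thm.~B.4]{BF}.

Let $f\colon Y\to Y'$ be a map in $\cD_{n+1}$ with $\Omega^Af$ an equivalence, and assume inductively that $f^K$ is an equivalence for all $K<H$.
Then restriction to $A^H$ exhibits $(\Omega^Af)^H$ as a base change of $\Omega^{d_A(H)}f^H$.
The latter has connected target, so it is an equivalence. Since $Y^H$ and $(Y')^H$ are $d_A(H)$-connected, $f^H$ is an equivalence.

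As $A$ is compact, $\Omega^A$ preserves filtered colimits.
So the $A$-spectrum freely generated by $X$ is the spectrification $(Q_A(A^n\wedge X))_n$ of $(A^n\wedge X)_n$.
It is connected when $X$ is, and the Barr-Beck-Lurie theorem applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}, (c)$\Rightarrow$(a)$\Rightarrow$(b)]
For $M\in\CMon_I^{\conn}$, set $B_nM=U(A^n\otimes M)$, with structure maps $B_nM\to\Omega^AB_{n+1}M$ given by the unit.
If $M=FX$ with $X$ connected, then $B_nM=\Sym_I(A^n\wedge X)$ lies in $\cD_n$ by Lemma~\ref{lem:splitting}, and the structure maps are
equivalences by Lemma~\ref{lem:omega}.
The bar construction writes any connected $M$ as a geometric realization of such free monoids.
By Lemma~\ref{lem:monadic}, both properties then hold for $M$.

We obtain a functor $B\colon\CMon_I^{\conn}\to\Sp^{A,\conn}$ over $\cD_0$, and both sides are monadic over $\cD_0$.
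The comparison map from the free $A$-spectrum on $X$ to $BFX$ is the spectrification of $A^n\wedge X\to\Sym_I(A^n\wedge X)$.
It is an equivalence by Proposition~\ref{prop:approx}. So $B$ is an equivalence by \cite[Cor.~4.7.3.16]{HA}, proving (a).

Now let $A$ be any homotopy representation as in (a). Comparing monads gives $\Sym_I\simeq Q_A$ on connected $G$-spaces, by Lemma~\ref{lem:monadic}.
The count of cells in the proof of that lemma shows that $\Omega^A\Sigma^A$ does not lower connectivity. This proves (b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}(1)]
Here $d(G)>0$, so $I=J$ and $A$ is a suspension.
The $\infty$-category $\Sp^A$ is the colimit of $\SG\xrightarrow{\Sigma^A}\SG\xrightarrow{\Sigma^A}\cdots$ in presentable $\SG$-modules.
Hence $\SG\to\Sp^A$ induces an equivalence on maps into any module on which $A$ acts invertibly.
By Proposition~\ref{prop:invertible} we get a module map $L\colon\Sp^A\to\Sp_I$, sending the image $X(n)$ of an object $X$ of the $n$th term to
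$A^{-n}\otimes\Sigma^\infty_IX$.

The objects $X(n)$ with $X$ compact and connected are compact and generate $\Sp^A$ under filtered colimits, and $L$ takes them to compact objects.
Any two may be represented at the same stage $n$, and then
\[
\Map(X(n),Y(n))\simeq\Map_*^G(X,Q_AY)\longrightarrow\Map^G_*(X,\Sym_IY)\simeq\Map(LX(n),LY(n))
\]
is an equivalence by Proposition~\ref{prop:approx}. So $L$ is fully faithful.
Since $A$ is a suspension, the image of $L$ contains every $\Sigma^{-n}\Sigma^\infty_IX$, so $L$ is an equivalence.
Thus $\Sp_I$ is the universal $\SG$-module under $\SG$ on which $A$ acts invertibly, which characterizes $\SG[A^{-1}]$ \cite[\S2.1]{Robalo}.
\end{proof}

\section{Obstructions}
We now prove the converse statements.
Section~\ref{sec:test} introduces $G$-spaces on which both free monoids and loop spaces can be computed.
In Section~\ref{sec:readoff} we use them to read a dimension function off any approximation theorem, and in
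Section~\ref{sec:nofinite} we treat $G$-spaces $A$ with no finiteness assumption.

\subsection{Free monoids on test spaces}\label{sec:test}
Let $\cO$ be a $G$-operad in the sense of \cite{NS}, with a space $\cO(S)$ of $S$-ary operations for each finite $H$-set $S$.
We assume that it is \emph{reduced}: $\cO(\emptyset)$ and $\cO(*)$ are contractible for every $H$.
Its \emph{arity support} $I(\cO)=\{S\mid\cO(S)\ne\emptyset\}$ is a unital weak indexing system.
The free $\cO$-monoid monad $\Sym_\cO$ on $\SG$ preserves sifted colimits, and for a finite $G$-set $T$ we have
\[
(\Sym_\cO T_+)^H\simeq\coprod_S\bigl(\cO(S)\times\Map^H(S,T)\bigr)_{h\Aut_HS},
\]
where $S$ runs over isomorphism classes of finite $H$-sets \cite{NS,EBV}.
For the weak $\mathcal N_\infty$-operad of $I$, we have $\Sym_\cO=\Sym_I$ \cite[Thm.~B]{Tensor}.

\begin{observation}\label{obs:filtration}
$\Sym_\cO$ does not lower connectivity. Indeed, it preserves the point and geometric realizations, and a $j$-connected pointed $G$-space is the
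realization of a simplicial pointed $G$-set which is a point in degrees at most $j$.

Moreover, pointed maps of finite $G$-sets do not increase $|S|$ in the formula above.
Extending by sifted colimits, we obtain a natural exhaustive filtration of $(\Sym_\cO X)^H$, starting from a point, whose $r$th quotient is
\[
\bigvee_{|S|=r}\Bigl(\cO(S)_+\wedge\bigwedge_{\text{orbits }H/K\subset S}X^K\Bigr)_{h\Aut_HS}.
\]
The first stage is the unit $X^H\to(\Sym_\cO X)^H$.
\end{observation}

\begin{construction}
Given $K\le G$ with Weyl group $W=W_GK$ and a pointed CW complex $Z$, let $X_K(Z)=G/K_+\wedge\widetilde E\wedge Z$.
Here $\widetilde E^L\simeq S^0$ if $L$ contains a conjugate of $K$, and $\widetilde E^L\simeq*$ otherwise.
Thus $X_K(Z)^K\simeq W_+\wedge Z$, and the fixed points at subgroups not conjugate to $K$ are contractible.
If $Y$ is the smash product of $X_K(Z)$ with any pointed $G$-CW complex, then restriction to $K$-fixed points gives equivalences
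\begin{equation}\label{eq:concentrated}
\Map^G_*(B,Y)\simeq\Map_*^W(B^K/B^{>K},Y^K),\qquad\Map_*^K(B,Y)\simeq\Map_*(B^K,Y^K)
\end{equation}
for all pointed $G$-CW complexes $B$, as one checks on orbits.
\end{construction}

\begin{lemma}\label{lem:transfer}
Let $Y$ be an $\cO$-monoid with $Y^L\simeq*$ for all $L<K$, and suppose $H/K\in I(\cO)_H$.
For $j\ge2$ and $y\in\pi_jY^K$, the element $\sum_{w\in W_HK}wy$ lies in the image of $\pi_jY^H\to\pi_jY^K$.
\end{lemma}
\begin{proof}
A point of $\cO(H/K)$ gives a pointed $H$-map $\mu\colon\Map(H/K,Y)\to Y$.
Regard $y$ as an element of $\pi_j\Map(H/K,Y)^H$.
By assumption $\Map(H/K,Y)^K\simeq\prod_{W_HK}Y^K$, and $y$ restricts to the tuple $(wy)_w$.
Since $\cO$ is reduced, $\mu^K$ is homotopic to the identity on each factor. So $\mu(y)$ restricts to $\sum_wwy$.
\end{proof}

\subsection{Reading off the dimension function}\label{sec:readoff}
Let $A$ be a compact pointed $G$-space. Write $T_n=\Omega^{A^n}\Sigma^{A^n}$ and $T_\infty=Q_A$.

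\begin{proposition}\label{prop:obstruction}
Let $T$ be either $T_1$ or $T_\infty$.
Suppose that $T_1$ does not lower connectivity and that $TX\simeq\Sym_\cO X$ naturally in connected $X$.
Then $I(\cO)=I^d$ for a dimension function $d$.
\end{proposition}
\begin{proof}
Write $I=I(\cO)$, and model $A$ by a finite-dimensional $G$-CW complex.
The spaces $A^K$ and $c_K:=A^K/A^{>K}$ have finitely generated homology, and $W=W_GK$ acts freely on $c_K$ away from the basepoint.
Put $X_K=X_K(S^j)$, where $j$ is even and as large as we please.
By Observation~\ref{obs:filtration} and the Hurewicz theorem, $TX_K$ is $(j-1)$-connected, $(TX_K)^L\simeq*$ for $L<K$, and
\begin{equation}\label{eq:bottom}
\pi_j(TX_K)^K\cong\ZZ[W]\quad\text{as a $W$-module.}
\end{equation}

\emph{Step 1: each $A^K$ is a homology sphere.}
By \eqref{eq:concentrated}, for fixed $i$ and large $j$ the group $\pi_{j+i}(T_1X_K)^K$ is a sum of $|W|$ copies of the group of stable maps
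$\Sigma^iA^K\to A^K$. It vanishes for $i<0$, so the endomorphism spectrum of the finite spectrum $\Sigma^\infty A^K$ is connective.
Therefore the homology of $A^K$ with coefficients in any field is concentrated in a single degree.
It follows that its integral homology is free of some rank $r$ and concentrated in a single degree $d(K)$.
The space $S^j\wedge(A^K)^{\wedge n}$ is then a wedge of spheres, so
\[
\pi_j(T_nX_K)^K\cong\mathrm{End}(\ZZ^r)^{\otimes n}\otimes\ZZ[W],
\]
with transition maps given by tensoring with the identity. Comparing ranks with \eqref{eq:bottom} gives $r=1$.
In particular, $\pi_j(T_1X_K)^K\to\pi_j(TX_K)^K$ is an isomorphism.
The function $d$ is conjugation-invariant, and it satisfies (DF-c) by Borel's formula \cite[Ch.~XIII]{Borel}, \cite[Ch.~III]{tD}.

\emph{Step 2: $H^i(c_K;\ZZ)=0$ for $i>d(K)$.}
For $Z=S^j\wedge A^K$, the $W$-map $W_+\wedge Z\to\Map(W,Z)$ from the wedge to the product is $(2j-1)$-connected, and $c_K$ is free and finite-dimensional.
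So by \eqref{eq:concentrated}, for large $j$ the group $\pi_{j+i}(T_1X_K)^G$ is the stable cohomotopy group $\pi^{d(K)-i}(c_K)$.
This vanishes for $i<0$. The claim follows, since cohomotopy and cohomology agree in the top nonvanishing degree. We also find that
\begin{equation}\label{eq:top}
\pi_j(T_1X_K)^G\cong H^{d(K)}(c_K).
\end{equation}
Under this isomorphism, restriction to $\pi_j(T_1X_K)^K\cong\ZZ[W]$ followed by the coefficient of $1\in W$ is the map
$H^{d(K)}(c_K)\to H^{d(K)}(A^K)$.

\emph{Step 3: if $K<H$ then $d(K)\ge d(H)$, and in case of equality $A^H\to A^K$ is a homology equivalence.}
Let $H$ maximize $d(H)$ among the subgroups properly containing $K$, and suppose $d(H)\ge d(K)$.
The space $A^K/A^H$ has a finite filtration whose quotients are spaces $c_L$ with $L\ge K$.
By Step 2 its cohomology vanishes above degree $d(H)$, so $H^{d(H)}(A^K)\to H^{d(H)}(A^H)$ is onto.
Hence $d(H)=d(K)$ and this map is an isomorphism. Both claims follow.

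\emph{Step 4: if $K<H$ and $H/K\in I_H$, then $d(K)>d(H)$.}
Otherwise $(S^j\wedge A^n)^H\to(S^j\wedge A^n)^K$ is a homotopy equivalence by Step 3.
Since $(A^n\wedge X_K)^H$ is contractible, every $H$-map $S^j\wedge A^n\to A^n\wedge X_K$ is then null on $K$-fixed points.
So $\pi_j(TX_K)^H\to\pi_j(TX_K)^K$ is zero. This contradicts Lemma~\ref{lem:transfer} and \eqref{eq:bottom}.

\emph{Step 5: $K$ is closed if and only if $G/K\in I_G$.}
If $G/K$ is admissible then so is $H/K$ for every $H>K$, and $K$ is closed by Step 4.
Conversely, let $K$ be closed. The space $A^{>K}$ has a finite filtration with quotients $c_L$ for $L>K$, so $H^{d(K)}(A^{>K})=0$ by Step 2.
Thus $H^{d(K)}(c_K)\to H^{d(K)}(A^K)$ is onto.
By \eqref{eq:top}, some element of $\pi_j(T_1X_K)^G$ has nonzero restriction to $\ZZ[W]$, and so by Step 1
\begin{equation}\label{eq:nonzero}
\pi_j(TX_K)^G\otimes\QQ\ne0.
\end{equation}
If $G/K$ were not admissible, then $(\Sym_\cO X_K)^G$ would be acyclic by Observation~\ref{obs:filtration}, a contradiction.

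Since $G/(K\cap L)$ is a summand of $G/K\times G/L$, it follows that $d$ satisfies (DF-b). So $d$ is a dimension function.

\emph{Step 6: $I\subset I^d$.}
If $H/K$ is admissible then so is $(\ol K\cap H)/K$. Since $d(\ol K\cap H)=d(K)$, Step 4 gives $K=\ol K\cap H$.
Now suppose $d(H)=0$. There is a homology equivalence $S^0\to A^H$, so by \eqref{eq:concentrated} the unit $X_H^H\to(TX_H)^H$ is an
isomorphism on $\pi_i$ for $i\ge2$, and hence an equivalence.
A nontrivial wedge of $j$-spheres is not an H-space, since $j$ is even. Therefore $2\cdot*\notin I_H$.

\emph{Step 7: $I^d\subset I$.}
We check the generators of Lemma~\ref{lem:generators}.
Suppose $d(G)>0$ and $2\cdot*\notin I_G$. Then $(\Sym_\cO X_G)^G\simeq S^j$ by Observation~\ref{obs:filtration}, and $\pi_{2j-1}S^j$ has an
element of infinite order. But
\[
\pi_{2j-1}(T_nX_G)^G\cong\pi_{2j-1+nd(G)}S^{j+nd(G)}
\]
is finite for all $n\ge1$ by Serre's theorem, a contradiction.

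Finally, suppose that $K<G$ is closed and $*\sqcup G/K\notin I_G$. Let $X=X_G\vee X_K$.
At each subgroup one of the two summands has contractible fixed points.
So $A^n\wedge X\simeq(A^n\wedge X_G)\times(A^n\wedge X_K)$, and thus $TX\simeq TX_G\times TX_K$.
No admissible $G$-set contains both a fixed point and an orbit $G/K$, so by Observation~\ref{obs:filtration} the map
\[
(TX_G)^G\vee(TX_K)^G\longrightarrow(TX)^G\simeq(TX_G)^G\times(TX_K)^G
\]
is a homology equivalence. Its cofiber is the smash product, which has nonzero rational homology in degree $2j$ by \eqref{eq:nonzero}.
This contradiction finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}, (b)$\Rightarrow$(c), and of Theorem~\ref{thmC}(1)]
The first is the case $T=T_\infty$ of Proposition~\ref{prop:obstruction}.
If $\cO$ recognizes $A$-fold loop spaces, then uniqueness of left adjoints gives $T_1\simeq\Sym_\cO$ on connected $G$-spaces.
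By Observation~\ref{obs:filtration}, $T_1$ does not lower connectivity, so the case $T=T_1$ applies.
\end{proof}

\subsection{Without finiteness assumptions}\label{sec:nofinite}
\begin{proof}[Proof of Theorem~\ref{thmC}(3)]
Let $G=C_{p^2}$ and $N=C_p$. The admissible $G$-sets are the trivial ones, while $N/e$ is admissible.
Suppose that $(\cO,A)$ is a pair as in the statement.
Let $Z$ be a simply connected Moore space with $H_2Z=\FF_\ell$ for a prime $\ell\ne p$, and let
\[
Y=\Sym_\cO X_e(Z)\simeq\Omega^A\Sigma^AX_e(Z).
\]
By Observation~\ref{obs:filtration}, $Y$ is $1$-connected, $Y^G\simeq*$, the homotopy groups of $Y^N$ are $\ell$-power torsion, and
$\pi_2Y^e=\FF_\ell[G]$.
By Lemma~\ref{lem:transfer}, the image of $\pi_2Y^N\to\pi_2Y^e$ contains the invariant element $\sum_{g\in G}g$.
Taking invariants is exact on $\ell$-power torsion modules, so
\[
\pi_2\bigl((Y^N)^{hG/N}\bigr)=(\pi_2Y^N)^{G/N}\ne0.
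\]
On the other hand, \eqref{eq:concentrated} gives $Y^H\simeq\Map_*(A/A^N,A\wedge G_+\wedge Z)^{hH}$ for both $H=N$ and $H=G$, since $A/A^N$ is free away
from the basepoint. Hence $Y^G\simeq(Y^N)^{hG/N}$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}(2)]
Suppose $\Sp_I=\SG[\cA^{-1}]$. In this proof, let $\ol K$ be the smallest subgroup containing $K$ with $G/\ol K\in I_G$.
Each $A\in\cA$ becomes invertible in spectral Mackey functors for the complete indexing system, which are genuine $G$-spectra \cite[App.~A]{CMNN}.
By \cite{FLM}, an invertible $G$-spectrum is a desuspension, by a representation, of a finitely dominated $G$-complex whose fixed point spaces are
homotopy spheres. So $A^H$ is a homology sphere of some dimension $d_A(H)$, and $d_A$ satisfies the Borel relations. We make two claims.

\emph{(i) If $K\le H\le\ol K$, then $A^H\to A^K$ is a homology equivalence for all $A\in\cA$.}
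Since $\ol H=\ol K$, we may assume $H=\ol K$.
Every stabilizer $L$ in an admissible $\ol K$-set has $G/L\in I_G$, so a point of such a set which is fixed by $K$ is fixed by $\ol K$.
Hence the inclusions $\ZZ[T^{\ol K}]\to\ZZ[T^K]$ are natural in $T\in\Span_I(\FF_G)^{\op}$.
They are compatible with sums and products, so they extend to a symmetric monoidal left adjoint $\Sp_I\to\Fun(\Delta^1,D(\ZZ))$.
It takes $\Sigma^\infty_IA$ to $C_*(A^{\ol K})\to C_*(A^K)$, and an arrow which is $\otimes$-invertible in $\Fun(\Delta^1,D(\ZZ))$ is an equivalence.

\emph{(ii) If $K<H$ and $H/K\in I_H$, then $A^H\to A^K$ fails to be a rational equivalence for some $A\in\cA$.}
Otherwise the symmetric monoidal functor $X\mapsto(C_*(X^H;\QQ)\to C_*(X^K;\QQ))$ inverts $\cA$, so it extends over $\Sp_I$.
By uniqueness of extensions, its source and target are the functors induced by $T\mapsto\QQ[T^H]$ and $T\mapsto\QQ[T^K]$ on spans.
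Naturality for the span $G/K=G/K\to G/H$, evaluated on the coset $eH$, gives $\sum_{x\in(H/K)^K}x=0$ in $\QQ[(G/K)^K]$, which is false.

If $H/K$ is admissible, then so is $(\ol K\cap H)/K$, and (i) and (ii) force $K=\ol K\cap H$.
So $H/K$ is a summand of the restriction of $G/\ol K$. Thus $I$ is generated by its admissible $G$-sets.

Now let $K\trianglelefteq H$ have prime index $p$, and let $A\in\cA$.
The genuine $H/K$-spectrum $\Sigma^\infty(A^K/A^H)$ is compact with trivial geometric fixed points, so its Borel cohomology is bounded.
Hence $H^*_{C_p}(A^K;\FF_p)\to H^*_{C_p}(A^H;\FF_p)$ is a nonzero map of free $H^*(C_p;\FF_p)$-modules on generators of degrees $d_A(K)$ and $d_A(H)$.
So $d_A(K)\ge d_A(H)$, and in case of equality $A^H\to A^K$ has degree prime to $p$.
If $H/K$ is admissible, (ii) therefore provides $A\in\cA$ with $d_A(K)>d_A(H)$.
Choose one such $A$ for each admissible pair of this kind, and let $d$ be $1$ plus the sum of the chosen functions $d_A$.

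If $G$ is nilpotent, every inclusion of subgroups is a composite of normal inclusions of prime index.
So $d$ is monotone, and every $K$ with $G/K\in I_G$ is closed.
By (i) we have $d(K)=d(\ol K)$, so there are no other closed subgroups.
Thus $d$ is a dimension function, and the indexing systems $I$ and $I^d$ have the same admissible orbits.
\end{proof}

\section{Enumerative results}
We finish by solving for $d$ in several families of groups.
Section~\ref{sec:linear} completes the proof of Theorem~\ref{thmC}, and Section~\ref{sec:nonlinear} proves Corollary~\ref{corD}.

\subsection{Abelian groups and $p$-groups}\label{sec:linear}
Since $\EE_V$ recognizes $S^V$-fold loop spaces and has arity support $I^V$, Theorem~\ref{thmC}(2) follows from Theorem~\ref{thmC}(1) and the next proposition.

\begin{proposition}
If $G$ is abelian or a $p$-group, then $I^d$ is linear for every dimension function $d$.
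\end{proposition}
\begin{proof}
If $G$ is a $p$-group, then $4d$ is a monotone Borel-Smith function, since the conditions other than (DF-c) are congruences modulo $2$ or $4$.
By the theorem of Dotzel-Hamrick, every such function is $H\mapsto\dim V^H$ for a real representation $V$ \cite{DH}, \cite[Thm.~III.5.13]{tD}.

Let $G$ be abelian. Suppose that $K<G$ is closed and that the intersection $K^+$ of the strictly larger closed subgroups is not $K$.
We claim that $G/K$ is cyclic. If not, choose $H$ with $H/K\cong C_p\times C_p$.
The function $L\mapsto d(LK^+)$ satisfies the Borel relation for $H/K$: this is (DF-c) if $H\cap K^+=K$, and an identity otherwise.
It agrees with $d$ on every $L>K$, because then $K^+\le\ol L$.
So $d(K^+)=d(K)$, contradicting that $K$ is closed.

Each such $K$ is therefore the kernel of a complex character, and every proper closed subgroup is an intersection of such subgroups.
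Let $V$ be the sum of these characters and $\RR^{d(G)}$. Its isotropy groups are the closed subgroups, so $I^V=I^d$ by Observation~\ref{obs:closure}.
\end{proof}

\begin{example}
For $C_{p^n}$, any set of subgroups containing $C_{p^n}$ is the set of closed subgroups of a dimension function, and $d(C_{p^n})$ may be zero or positive.
So exactly $2^{n+1}$ unital weak indexing systems have an infinite loop space theory.
For $n=2$ these are $8$ of the $21$ systems listed in \cite{Windex}.
\end{example}

\subsection{Nonlinear examples}\label{sec:nonlinear}
\begin{proof}[Proof of Corollary~\ref{corD}]
For (1), we may assume $G\ne e$. The system is $I^d$ exactly when $d(G)>0$ and the closed subgroups are $e$ and $G$.
That is, $d$ is a positive constant on nontrivial subgroups and is larger on $e$.
Such a function satisfies the Borel relations if and only if $G$ contains no $C_p\times C_p$, which is the condition for periodic cohomology \cite[\S VI.9]{Brown}.
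A representation $V$ has isotropy groups $e$ and $G$ exactly when the complement of $V^G$ is nonzero and $G$ acts freely on its unit sphere.

For (2), one direction is Lemma~\ref{lem:generators}.
Conversely, given $I$, let $d(K)$ be the number of subgroups $L\ge K$ with $G/L\in I_G$.
Its closed subgroups are those $K$ with $G/K\in I_G$.
There are no Borel relations, as $G$ has no subquotient $C_p\times C_p$, so $d$ is a dimension function.
If $I$ is generated by its admissible $G$-sets, then $I=I^d$ by Lemma~\ref{lem:generators}.

For $\Sigma_3$, the possible sets of conjugacy classes of proper closed subgroups are
\[
\emptyset,\quad\{C_3\},\quad\{e,C_2\},\quad\{e,C_2,C_3\},\quad\{e\},\quad\{e,C_3\}.
\]
The sign and standard representations give the second and third, so sums of irreducibles give exactly the first four.
\end{proof}

\subsection{Questions and future directions}
Two points remain open. The first is the converse of Theorem~\ref{thmC}(1).

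\begin{question}\label{q:finite}
Is every $I^d$ the arity support of a reduced $G$-operad which recognizes $A$-fold loop spaces for some homotopy representation $A$?
\end{question}

A first case is the system of free and trivial orbits for $\Sigma_3$.
Here one cannot hope to use disks in the cone on a sphere with free action, because $\Sigma_3$ acts freely on no sphere \cite{Milnor}.

\begin{question}
Can the nilpotence assumption be removed from Theorem~\ref{thmB}(2)?
\end{question}

Our argument shows that the dimensions of invertible $G$-spaces are monotone along subnormal inclusions, but it says nothing about other inclusions.

\begin{thebibliography}{CMNN24}
\bibitem[Ban25]{Bantelmann} T. Bantelmann, \emph{Segal models for equivariant incomplete infinite loop spaces}, arXiv:2510.24298.
\bibitem[BH15]{BH15} A. Blumberg and M. Hill, \emph{Operadic multiplications in equivariant spectra, norms, and transfers}, Adv. Math. 285 (2015).
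\bibitem[BH19]{BH19} A. Blumberg and M. Hill, \emph{Equivariant stable categories for incomplete systems of transfers}, arXiv:1909.04732.
\bibitem[Bor60]{Borel} A. Borel, \emph{Seminar on transformation groups}, Princeton Univ. Press, 1960.
\bibitem[BF78]{BF} A. Bousfield and E. Friedlander, \emph{Homotopy theory of $\Gamma$-spaces, spectra, and bisimplicial sets}, Lecture Notes in Math. 658, Springer, 1978.
\bibitem[Bro82]{Brown} K. Brown, \emph{Cohomology of groups}, Springer, 1982.
\bibitem[Buc21]{Buchweitz} R.-O. Buchweitz, \emph{Maximal Cohen-Macaulay modules and Tate cohomology}, Amer. Math. Soc., 2021.
\bibitem[CMNN24]{CMNN} D. Clausen, A. Mathew, N. Naumann and J. Noel, \emph{Descent and vanishing in chromatic algebraic $K$-theory via group actions on ring spectra}, Ann. Sci. \'Ec. Norm. Sup\'er. 57 (2024).
\bibitem[CW91]{CW} S. Costenoble and S. Waner, \emph{Fixed set systems of equivariant infinite loop spaces}, Trans. Amer. Math. Soc. 326 (1991).
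\bibitem[tD87]{tD} T. tom Dieck, \emph{Transformation groups}, de Gruyter, 1987.
\bibitem[tDP82]{tDP} T. tom Dieck and T. Petrie, \emph{Homotopy representations of finite groups}, Publ. Math. IH\'ES 56 (1982).
\bibitem[DH81]{DH} R. Dotzel and G. Hamrick, \emph{$p$-group actions on homology spheres}, Invent. Math. 62 (1981).
\bibitem[FLM01]{FLM} H. Fausk, L. G. Lewis and J. P. May, \emph{The Picard group of equivariant stable homotopy theory}, Adv. Math. 163 (2001).
\bibitem[GM17]{GM} B. Guillou and J. P. May, \emph{Equivariant iterated loop space theory and permutative $G$-categories}, Algebr. Geom. Topol. 17 (2017).
\bibitem[HY16]{HY} I. Hambleton and E. Yal\c{c}{\i}n, \emph{Group actions on spheres with rank one isotropy}, Trans. Amer. Math. Soc. 368 (2016).
\bibitem[Jur25]{Juran} B. Juran, \emph{A genuine equivariant recognition principle for finite groups}, arXiv:2508.04421.
\bibitem[Kra20]{Krause} A. Krause, \emph{The Picard group in equivariant homotopy theory via stable module categories}, arXiv:2008.05551.
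\bibitem[Lur17]{HA} J. Lurie, \emph{Higher algebra}, 2017.
\bibitem[Mar24]{Marc} G. Marc, \emph{A higher Mackey functor description of algebras over an $N_\infty$-operad}, arXiv:2402.12447.
\bibitem[May72]{May} J. P. May, \emph{The geometry of iterated loop spaces}, Lecture Notes in Math. 271, Springer, 1972.
\bibitem[Mil57]{Milnor} J. Milnor, \emph{Groups which act on $S^n$ without fixed points}, Amer. J. Math. 79 (1957).
\bibitem[NS22]{NS} D. Nardin and J. Shah, \emph{Parametrized and equivariant higher algebra}, arXiv:2203.00072.
\bibitem[RY18]{RY} S. P. Reeh and E. Yal\c{c}{\i}n, \emph{Representation rings for fusion systems and dimension functions}, arXiv:1603.08237.
\bibitem[Rob15]{Robalo} M. Robalo, \emph{$K$-theory and the bridge from motives to noncommutative motives}, Adv. Math. 269 (2015).
\bibitem[RS00]{RS} C. Rourke and B. Sanderson, \emph{Equivariant configuration spaces}, J. London Math. Soc. 62 (2000).
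\bibitem[Rub21]{Rubin} J. Rubin, \emph{Detecting Steiner and linear isometries operads}, Glasg. Math. J. 63 (2021).
\bibitem[Ste24]{Windex} N. Stewart, \emph{Orbital categories and weak indexing systems}, arXiv:2409.01377.
\bibitem[Ste25a]{EBV} N. Stewart, \emph{Equivariant operads, symmetric sequences, and Boardman-Vogt tensor products}, arXiv:2501.02129.
\bibitem[Ste25b]{Tensor} N. Stewart, \emph{On tensor products with equivariant commutative operads}, arXiv:2504.02143.
\bibitem[Ste25c]{EHA} N. Stewart, \emph{Eckmann-Hilton arguments in equivariant higher algebra}, arXiv:2508.05556.
\bibitem[Swa60a]{SwanInd} R. Swan, \emph{Induced representations and projective modules}, Ann. of Math. 71 (1960).
\bibitem[Swa60b]{SwanPer} R. Swan, \emph{Periodic resolutions for finite groups}, Ann. of Math. 72 (1960).
\end{thebibliography}
\end{document}
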